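\documentclass[paper=a4,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\IBr}{\mathrm{IBr}}

\title{Groups with few Brauer characters over a normal subgroup}
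\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $l$ be the number of irreducible $p$-Brauer characters of a finite group $G$ over an invariant Brauer character of a normal subgroup $Z$. By theorems of Howlett--Isaacs, Navarro--Späth--Tiep and Sambale, $l=1$ implies that $G/Z$ is solvable. We determine asymptotically how far $G/Z$ can be from solvable for arbitrary $l$. For $p\ne5$, the largest possible index of its solvable radical is $\exp\bigl((c_p+o(1))(\log l)^2\log\log l\bigr)$ when there are at most $l$ such characters. Here $c_2=6/\pi^2$ and $c_p=6p/(\pi^2(p-1))$ for odd $p$. For $p=5$ the index is unbounded already when $l=2$, but the same formula holds once the radical is allowed to have composition factors $A_6$.
\end{abstract}

\section{Introduction}

Let $Z$ be a normal subgroup of a finite group $G$. Howlett--Isaacs~\cite{HI} proved that $G/Z$ is solvable whenever only one irreducible character of $G$ lies over a given $G$-invariant irreducible character of $Z$. Higgs~\cite{Higgs} obtained the same conclusion for two characters. Now fix a prime $p$ and a $G$-invariant Brauer character $\lambda\in\IBr(Z)$, and put $l:=|\IBr(G|\lambda)|$. That $l=1$ forces $G/Z$ to be solvable is due to Navarro--Späth--Tiep~\cite{NST} for $p\ne5$. For $p=5$ it is the main theorem of Sambale~\cite[Theorem~1]{Sambale}.

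We ask how large the non-solvable part of $G/Z$ can be for a given $l$. For $Z=1$ this is a question about conjugacy classes. Improving on Pyber~\cite{Pyber}, Baumeister--Maróti--Tong-Viet~\cite[Theorem~2.1]{BMT} showed that $\log|G|=O\bigl((\log k(G))^{3+\epsilon}\bigr)$ if the solvable radical $\Sol(G)$ is trivial. Moretó--Nguyen~\cite{MN} bounded $|G:\Sol(G)|$ in terms of the number of $p$-regular classes. In these results one may factor out $\Sol(G)$. This is not possible for characters over $\lambda$.

We answer the question in every characteristic, including the exact leading constant. Logarithms are natural, and
\[c_2:=\frac{6}{\pi^2},\qquad c_p:=\frac{6}{\pi^2}\cdot\frac{p}{p-1}\quad(p>2).\]

\begin{Thm}\label{main}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $p$ be a prime, $G$ a finite group, $Z\unlhd G$, and let $\lambda\in\IBr(Z)$ be $G$-invariant with $l:=|\IBr(G|\lambda)|$. If $p\ne5$, let $R/Z:=\Sol(G/Z)$. If $p=5$, let $R/Z$ be the largest normal subgroup of $G/Z$ all of whose non-abelian composition factors are isomorphic to $A_6$. Then
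\[\log|G:R|\le(c_p+\eta)(\log l)^2\log\log(l+2)+C_\eta(\log l)^2.\]
For no prime $p$ can $c_p$ be replaced by a smaller number.
\end{Thm}

For $l=1$ the right hand side vanishes, so the solvability theorems of \cite{HI,NST} are special cases. They are not used in the proof. We have not computed $C_\eta$, but it does not depend on $p$. Taking $p$ large, we obtain the bound for ordinary characters with the constant $6/\pi^2$, which is again optimal. The constants are attained by the symmetric groups and their double covers.

The special treatment of the prime $5$ is necessary. In this characteristic the solvability theorem breaks down completely as soon as a second character is allowed.

\begin{Thm}\label{five}
Let $p=5$ and $m\ge2$. There exist a finite group $G$, a central subgroup $Z$ and $\lambda\in\IBr(Z)$ such that $|\IBr(G|\lambda)|=2$, while $G/Z\cong A_6^m.C_2^{m-1}$ has trivial solvable radical.
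\end{Thm}

To prove Theorem~\ref{main}, we apply Clifford theory to one minimal normal subgroup at a time. Passing to an inertia group may destroy non-abelian composition factors. We attach weights to these factors and show that each loss is compensated by the sum over all orbits. Section~\ref{secpre} contains preliminaries, Section~\ref{secact} the orbit estimates, and Section~\ref{secmain} the proof of Theorem~\ref{main}. We rely on the classification of finite simple groups. The use of the Glauberman correspondence follows \cite{HI,NST}, and the use of orbits on colorings follows \cite{BP,Pyber}. In Section~\ref{secfive} we prove Theorem~\ref{five}. The construction shows that one step in the proof of \cite[Theorem~1]{Sambale} needs a different argument, so we also derive that theorem from Theorem~\ref{main}.

\section{Twisted group algebras}\label{secpre}

All groups are finite. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Unless stated otherwise, \emph{large} means larger than an absolute constant. No such constant depends on $p$.

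Let $\KK$ be an algebraically closed field of characteristic $p$. For $\alpha\in H^2(G,\KK^\times)$ let $\KK_\alpha G$ be the twisted group algebra with basis $\{\hat g:g\in G\}$. Let $\IBr(G,\alpha)$ be the set of isomorphism classes of its simple modules, and $l(G,\alpha):=|\IBr(G,\alpha)|$. Restrictions of $\alpha$ are also denoted by $\alpha$. In Theorem~\ref{main} we have $l=l(G/Z,\alpha)$ for some $\alpha$. Conversely, every $\alpha$ arises from a central extension by a cyclic group of the same order as $\alpha$.

For commuting $x,y\in G$, the scalar $[\hat x,\hat y]$ is multiplicative in $x$, $y$ and $\alpha$. We call $x$ \emph{$\alpha$-regular} in $G$ if $[\hat x,\hat y]=1$ for all $y\in\C_G(x)$. The following facts about $N\unlhd G$ are standard (see \cite[Chapter~8]{Navarro}).
\begin{enumerate}[(F1)]
\item We have $l(G,\alpha)=\sum_\theta l(G_\theta/N,\alpha_\theta)$, where $\theta$ runs through representatives of the $G$-orbits on $\IBr(N,\alpha)$. The inflation of the class $\alpha_\theta$ differs from $\alpha$ by a class of order dividing $\dim\theta$.
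\item The number of $G$-orbits on $\IBr(N,\alpha)$ is the number of $G$-classes of $p$-regular elements of $N$ which are $\alpha$-regular in $G$.
\item Let $\sigma$ be a set of primes and let $N$ be a $(\sigma\cup\{p\})'$-group. The $\sigma$-part of $\alpha$ is inflated from a unique class $\bar\alpha$ of $G/N$ of $\sigma$-order. The $\sigma$-part of $\alpha_\theta$ is the restriction of $\bar\alpha$.
\end{enumerate}

\begin{Lem}\label{dade}
Suppose that $\mathrm O_p(G)=1$ and that $\Sol(G)$ is not nilpotent. Then there is a proper subgroup $H$ with $G=H\Sol(G)$ and $l(H,\alpha)\le l(G,\alpha)$.
\end{Lem}
\begin{proof}
Let $M/\F(G)$ be a minimal normal $s$-subgroup of $G/\F(G)$ for some prime $s$. Let $N:=\mathrm O_{s'}(\F(G))$ and let $U$ be a Sylow $s$-subgroup of $M$. Then $M=NU$, $H:=\N_G(U)<G$, $G=NH$ and $N\cap H=\C_N(U)$.

Suppose first that $\alpha$ has $s'$-order. The Glauberman correspondence in the associated central extension is an $H$-equivariant bijection $\theta\mapsto\theta^*$ from the $U$-fixed members of $\IBr(N,\alpha)$ onto $\IBr(\C_N(U),\alpha)$. By a theorem of Dade~\cite{Dade} (see also \cite{Turull}), $\alpha_\theta$ and $\alpha_{\theta^*}$ agree under the isomorphism $G_\theta/N\cong H_{\theta^*}/\C_N(U)$. In general, the $s$-part of $\alpha$ multiplies both classes by the same factor by (F3). Now apply (F1).
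\end{proof}

Let $S$ be a non-abelian simple group with universal cover $\tilde S$. We call $x\in S$ \emph{stable} if $\C_{\Aut(S)}(x)$ fixes a preimage of $x$ in $\tilde S$. Elements of order prime to $|\Z(\tilde S)|$ are stable. For a set of primes $\sigma$, let $K_\sigma(S)$ be the number of $\Aut(S)$-classes of stable $\sigma$-elements, including the identity.

Let $\nu_p(n)$ be the number of partitions of $n$ into parts prime to $2p$, and put $\kappa_p:=\sqrt{2/c_p}\in(1.4,2)$. By Erdős~\cite{Erdos}, $\log\nu_p(n)\sim\kappa_p\sqrt n$ for each $p$. If the odd prime $p$ increases, the $j$-th smallest admissible part does not increase. Since $1$ is an admissible part, $\nu_p(n)$ does not decrease. Hence
\begin{equation}\label{part}
\log\nu_p(n)\ge(\kappa_p-o(1))\sqrt n\quad\text{uniformly in }p.
\end{equation}

\begin{Lem}\label{stable}
Let $S_1\times\dots\times S_m\unlhd G$ with non-abelian simple groups $S_i$.
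\begin{enumerate}[(i)]
\item If each $x_i\in S_i$ is stable, then $x_1\cdots x_m$ is $\alpha$-regular in $G$.
\item $\N_G(S_1)$ has at least two orbits on $\IBr(S_1,\alpha)$, unless $p=5$, $S_1\cong A_6$ and $\alpha$ has order $6$ on $S_1$. If $S_1\cong A_n$ with $n\ge8$, it has at least $\nu_p(n)$ orbits.
\end{enumerate}
\end{Lem}
\begin{proof}
There are unique homomorphisms $\iota_i:\tilde S_i\to\KK^\times\{\hat g:g\in S_i\}$ over $S_i$, and their images $T_i$ commute. We can choose preimages $\tilde x$ of the stable elements $x$ compatibly with all isomorphisms $S_i\to S_j$. If $g$ centralizes $x_1\cdots x_m$, then $\hat g$ permutes the elements $\iota_i(\tilde x_i)$. This proves (i).

Every element of $S_1$ of order prime to $|\Z(T_1)|$ has a unique preimage of the same order in $T_1$, so it is $\alpha$-regular. By (F2), this gives the claim on $A_n$. If there is only one orbit, then every prime divisor of $|S_1|$ divides $p|\Z(T_1)|$. By Burnside's theorem, the multiplier of $S_1$ then has at least two prime divisors. For $\PSL(n,Q)$ and $\PSU(n,Q)$ with $n\ge6$ and $Q>2$, the order of the multiplier is prime to $Q$ and to a primitive prime divisor of $Q^4-1$. So these groups do not occur. The other simple groups in question have a $\{2,3\}$-group as multiplier, and all of them except $A_6$ have order divisible by $35$ (see \cite{Atlas}).
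\end{proof}

For a simple group $S$ of Lie type we write $Q=q^f$ for the size of its field, where $q$ is prime, and $r$ for the rank of the underlying algebraic group. Then $\log|S|\le Cr^2\log Q$ and $|\Out(S)|\le Crf$. Euler's function is denoted by $\varphi$.

\begin{Lem}\label{lie}
Let $S$ be a simple group of Lie type of large order.
\begin{enumerate}[(i)]
\item $S$ has a cyclic $\{p,q\}'$-subgroup $T$ such that $|T|\ge Q^{cr}$ and $K_\sigma(S)\ge c\,\varphi(|T|_\sigma)/(r^2f)$ for all $\sigma$.
\item If $r$ is large and $s\in\{3,5,7\}\setminus\{q\}$, then $K_s(S)\ge cr^3$.
\item For fixed $r$, the maximum of $K_s(S)$ over the primes $s\notin\{p,q\}$ tends to infinity with $Q$, uniformly in $p$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Suppose first that $r$ is large. Then $S$ is a central quotient of a classical matrix group of degree at most $2r+1$, which contains $\SL(j,Q)$ for $j\le r/2$. For odd primes $j\in(r/4,r/2]$ the numbers
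\[\frac{Q^j-1}{(Q-1)\gcd(j,Q-1)}\ge Q^{j-2}\]
are pairwise coprime and prime to $2(Q^2-1)$. One of them is prime to $p$. Let $T$ be a subgroup of that order in a Singer cycle. Its elements have order prime to $|\Z(\tilde S)|$, so they are stable. Each $y\in T$ has an eigenvalue of the same order as $y$. Hence at most $2r+1$ powers of $y$ are conjugate to $y$ in $S$. The claim follows by counting the generators of the Hall $\sigma$-subgroup of $T$.

Now let $r$ be bounded. Then $e:=|\Z(\tilde S)|$ is bounded, and $\tilde S$ is a subgroup of a simply connected algebraic group $\mathbf G$. It has cyclic subgroups of the two coprime orders $(Q\pm1)/\gcd(2,Q-1)$, or $Q-1$ and $Q+\sqrt{2Q}+1$ for the Suzuki groups. One of them is a $p'$-group. If its Hall subgroup of order prime to $e$ has order at least $\sqrt Q$, let $T$ be the image of that subgroup.

Otherwise it has a Sylow subgroup $\langle y\rangle$ of order at least $Q^c$. Put $y_i:=y^{e^i}$ and consider the ascending chain of the groups $\C_{\Aut(S)}(y_i)$. The groups $\C_{\mathbf G}(y_i)$ are connected, so they increase only boundedly often. The images in $\Out(S)$ increase at most $\log_2|\Out(S)|$ times. Thus $\C_{\Aut(S)}(y_i)=\C_{\Aut(S)}(y_{i+1})$ for some $i\le C\log\log Q$. An automorphism fixing $y_i\Z(\tilde S)$ fixes $y_i^e$ and hence $y_i$. Let $T$ be the image of $\langle y_i\rangle$.

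In both cases $|T|\ge Q^c$, and the generators of every Hall subgroup of $T$ are stable. Fusion in a maximal torus of $\mathbf G$ is controlled by the Weyl group. So each class of $S$ contains only boundedly many elements of $T$, and (i) follows.

(ii) Embed $A_{\lfloor r/5\rfloor}$ in $\SL(\lfloor r/2\rfloor,Q)$ by permutation matrices. There are at least $cr^3$ cycle types of elements $x$ with $x^{s^3}=1$. They are distinguished by the dimensions of the fixed spaces of $x$, $x^s$ and $x^{s^2}$ on the natural module, and automorphisms preserve these dimensions. The fixed space of $x$ has more than half the full dimension, which singles out $x$ among its scalar multiples. So we obtain distinct $\Aut(S)$-classes, and they are stable if $S$ is linear or unitary. In the other cases $\Z(\tilde S)$ is a $2$-group.

(iii) The order of $T$ divides $q^{jf}-1$ for some $j\le\max(4,r)$. Fix $B$ and suppose that all prime power divisors of $|T|$ are at most $Bf$. For $d\mid jf$, the number of prime divisors of $|T|$ modulo which $q$ has order $d$ is at most $\min(Bf/d,\,d\log_2q)\le\sqrt{B\log_2Q}$. As $jf$ has $O(f^{1/4})$ divisors, we obtain $\log|T|=o(\log Q)$. This is false when $Q$ is large in terms of $r$ and $B$. Now apply (i).
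\end{proof}

\section{Affine actions and product actions}\label{secact}

Suppose that $G$ acts on a disjoint union of non-empty finite sets $\Delta_1,\dots,\Delta_m$ and permutes these sets. The induced action on $\Omega=\Delta_1\times\dots\times\Delta_m$ is called a \emph{product action}. The \emph{local group} at $i$ is the group induced on $\Delta_i$ by the stabilizer of $i$. Its orbits are called \emph{colors}. The action is \emph{homogeneous} if $G$ is transitive on the indices. In this case we identify the colors with the $G$-orbits on $\bigcup\Delta_i$.

An \emph{affine action} in characteristic $s$ is an action by affine maps on a finite affine space $\Omega$ over $\FF_s$. It is \emph{irreducible} if the module $V$ of translations is irreducible. We call it \emph{essential} if in addition it is faithful, $G$ has no fixed point, and $G$ contains no non-trivial translation. The next lemma is a version of a known reduction for first cohomology groups (compare \cite{AG}).

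\begin{Lem}\label{ess}
In an essential action, $G$ has a unique minimal normal subgroup $X=S_1\times\dots\times S_m\cong S^m$, and $S$ is non-abelian simple. The action is a homogeneous product action on affine spaces $\Delta_i$ over $V_i:=[V,S_i]$. The module $V_i$ is irreducible for $\N_G(S_i)$, the group $S_i$ has no fixed point on $\Delta_i$, and $\C_G(S_i)$ acts trivially on $\Delta_i$.
\end{Lem}
\begin{proof}
We start with an observation. Let $N_1$ and $N_2$ be commuting groups of affine maps, and suppose that the translation module $U$ is semisimple for $N_2$ with $\C_U(N_2)=0$. Some element of the augmentation ideal of $\FF_sN_2$ acts as the identity on $U$, and hence on $H^1(N_1,U)$. It also annihilates the class of the affine action. So $N_1$ has a fixed point.

Let $1\ne N\unlhd G$. Then $\C_V(N)=0$. A fixed point of $N$ would be unique and thus fixed by $G$, so there is none. By the observation, two non-trivial normal subgroups never commute. This gives the claim on $X$.

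As an $X$-module, $V$ is a direct sum of conjugate simple modules $U$ with $H^1(X,U)\ne0$. If two factors $S_i$ acted non-trivially on $U$, the observation would give $H^1(X,U)=0$. Hence $V=\bigoplus V_i$, and $V_i$ is irreducible for $\N_G(S_i)$. Let $\Delta_i:=\Omega/\bigoplus_{j\ne i}V_j$. For $j\ne i$, the perfect group $S_j$ acts on $\Delta_i$ by translations, hence trivially. So $S_i$ has no fixed point on $\Delta_i$. By the observation, $\C_G(S_i)$ centralizes $V_i$. It therefore acts on $\Delta_i$ by translations from $\C_{V_i}(S_i)=0$.
\end{proof}

In this situation, $G/X$ has a homogeneous product action on $\Omega/X=\prod\Delta_i/S_i$ with the same number of colors. Its local groups are solvable, because $\Out(S)$ is solvable. The exception in the first part of the next lemma also appears in Byott's work~\cite{Byott}.

\begin{Lem}\label{colors}
Consider an essential action in characteristic $s$ with socle $S^m$ and $K$ colors.
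\begin{enumerate}[(i)]
\item $K\ge2$, unless $S\cong\PSL(3,2)$ and $s=2$.
\item If $S$ is of Lie type in characteristic $q\ne s$ and $|S|$ is large, then $K\ge|S|$.
\item Let $S\cong A_n$ with $n$ large and $K<e^n$. Then $K\ge n/5$, and there are two distinct colors whose point stabilizers in $S$ have a composition factor $A_{n-1}$ and $A_{n-3}$ respectively.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $d:=\dim V_1\ge2$. Clearly, $K\ge s^d/|\Aut(S)|$.

(i) Let $K=1$. The $S$-orbits on $\Delta_1$ have a common length $s^a>1$, and $s^{d-a}$ divides the index of $S$ in the local group. By Guralnick~\cite{Guralnick}, $(S,s^a)$ is one of
\begin{gather*}
(A_n,n),\qquad\bigl(\PSL(n,Q),\tfrac{Q^n-1}{Q-1}\bigr)\text{ with $n$ prime},\\
(\PSL(2,11),11),\qquad(M_{11},11),\qquad(M_{23},23),\qquad(\PSU(4,2),27).
\end{gather*}
We cannot have both $a=1$ and $s\nmid|\Out(S)|$. Comparing orders with $\GL(d,s)$ excludes $\PSU(4,2)$ and $A_8$. For $A_n$ with $n\ge9$ we have $d\ge n-2>a+1$, which is impossible.

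For the remaining groups $\PSL(n,Q)$ we use the degree bounds of Landazuri--Seitz~\cite{LS}. If $n\ge3$ or $Q$ is even, then $s$ is odd and $d\ge Q^{n-1}-1\ge3$. This leads to the contradiction $3^d\le s^a|\Out(S)|_s\le(2d+2)d$. Otherwise $s=2$, $Q=2^a-1$ is prime and $2^{a-1}-1\le d\le a+1$. Thus $S\cong\PSL(2,7)\cong\PSL(3,2)$.

(ii) By \cite{LS}, $d/\log|S|$ tends to infinity with $|S|$.

(iii) By James~\cite{James}, either $d\ge n(n-5)/4$ or $V_1$ is the non-trivial composition factor of the permutation module $M=\FF_s^n$. The first case contradicts $K<e^n$. Let $\mathbf 1:=(1,\dots,1)$. By Shapiro's lemma, $H^1(S,M)=0$ and the map $H^2(S,\FF_s)\to H^2(S,M)=H^2(A_{n-1},\FF_s)$ is injective. Hence $H^1(S,M/\langle\mathbf 1\rangle)=0$. As $S$ has no fixed point, it follows that $s\mid n$ and
\[\Delta_1\cong\{v\in M:v_1+\dots+v_n=1\}/\langle\mathbf 1\rangle\]
as an $S$-set. For even $j$ with $0\le j<n/2-1$, consider the vector with $n-j-1$ entries $0$, then $j$ entries $1$, and last entry $1-j$. The largest composition factor of the stabilizer of its coset is the alternating group on its zero entries. So these vectors have distinct colors. For the last claim take $j=0,2$.
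\end{proof}

\begin{Lem}\label{perm}
Let $P$ be a permutation group of degree $m$. The sums below run over the factors $A_n^u$ with $n\ge5$ of a chief series of $P$.
\begin{enumerate}[(i)]
\item If $P$ is transitive, then $\sum\sqrt{nu}\le C\sqrt m$.
\item Let $P$ be transitive with a composition factor $A_t$, where $t>C\sqrt m$. Then $\sum\sqrt n\le\sqrt t+C\sqrt{m/t}$. Moreover, there is a system of blocks, called cells, which can be arranged in rows of length $t$ such that the direct product of the alternating groups of the rows is normal in the group induced on the cells.
\item The product of the orders of those composition factors of $P$ which are not alternating of degree greater than $n_1$ is at most $B^m$, where $B$ depends only on $n_1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $O$ be a primitive group of degree $d$. By Cameron~\cite[Theorem~6.1]{Cameron}, either $|O|\le d^{C\log d}$, or $A_a^v\unlhd O\le S_a\wr S_v$ with $d=\binom aj^v$. If $O$ does not contain $A_d$, then its chief factors $A_n^u$ therefore satisfy $\sum nu\le C\sqrt d$. In all cases they satisfy $\sum\sqrt{nu}\le C\sqrt d$.

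Let $P$ be transitive. A maximal chain of block systems gives primitive groups $O_1,\dots,O_h$ of degrees $d_1,\dots,d_h\ge2$ with $m=d_1\cdots d_h$, where $O_1$ acts on a minimal block. Intersect the kernel on the minimal blocks with the direct powers of the terms of a chief series of $O_1$. Each non-abelian factor of the resulting series is a subdirect product of simple groups permuted transitively by $P$. By Scott's lemma it is a chief factor. By induction, the non-abelian chief factors of $P$ correspond injectively to chief factors $S^v$ of the groups $O_i$, and they have the form $S^u$ with $u\le vd_{i+1}\cdots d_h$. Now (i) follows from $\sum_i\sqrt{d_i\cdots d_h}\le4\sqrt m$.

In (ii), some $O_i$ has degree $t$ and contains $A_t$. The inequality follows from $\sum_{j\ne i}\sqrt{d_j}\le2\sqrt{m/t}$. On the blocks of size $d_1\cdots d_{i-1}$, the group $P$ induces a subgroup of $S_t\wr S_v$ with $v\le m/t<t$. The derived subgroup $Y$ of its intersection with $S_t^v$ is thus subdirect in $A_t^v$. So $Y$ is a direct product of diagonal copies of $A_t$. Since $\Aut(A_t)=S_t$, we obtain the cells by uniting the blocks which have the same stabilizer in $Y$.

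For (iii) we prove the bound $B^{m-o}$ by induction, where $o$ is the number of orbits. For primitive groups it follows from the bound $4^m$ of Praeger--Saxl~\cite{PS} for the order of those not containing $A_m$. Otherwise apply induction to the image and the kernel of the action on an orbit or on a block system.
\end{proof}

We now introduce the weights. Given parameters $k,n_0\ge7$ and $\epsilon,\tau\ge0$, put
\[w(n,u):=\epsilon\bigl(\sqrt n-\sqrt k\bigr)_++\tau\sqrt u\,\bigl(\sqrt n-\sqrt{n_0}\bigr)_+,\qquad\Phi(G):=\sum w(n,u).\]
Here $x_+:=\max(x,0)$, and the sum runs over the factors $A_n^u$ of a chief series of $G$. For a $G$-set $\Omega$ let
\[W(G,\Omega):=\sum_{x\in\Omega/G}\exp\bigl(\Phi(G_x)-\Phi(G)\bigr).\]
The weight $w(n,u)$ is subadditive in $u$. Hence, for $B\unlhd G$ and $B\le H\le G$,
\begin{equation}\label{quot}
\Phi(H)-\Phi(G)\ge\Phi(H/B)-\Phi(G/B).
\end{equation}
So in lower bounds for $W$ we may factor out the kernel of the action. For a surjective $G$-map $\Omega\to\Omega'$ with fibers $\Omega_y$ we have
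\begin{equation}\label{fiber}
W(G,\Omega)\ge W(G,\Omega')\min_{y\in\Omega'}W(G_y,\Omega_y).
\end{equation}
Finally, let $h(m,K):=\sqrt{m\min(m,K)}$. This function is subadditive in $m$.

\begin{Lem}\label{coloring}
For every $k\ge7$ there is $\epsilon_0(k)\in(0,1/10]$ such that the following holds for $0<\epsilon\le\epsilon_0(k)$ and $\tau=0$. Consider a product action in which each local group has at least $K\ge2$ orbits and no section $A_k$. If $m_1,m_2,\dots$ are the lengths of the orbits on the indices, then
\[\log W(G,\Omega)\ge\frac{\epsilon}{10}\sum_jh(m_j,K).\]
\end{Lem}
\begin{proof}
By \eqref{quot}, \eqref{fiber} and induction, we may assume that the action is homogeneous and faithful on $\bigcup\Delta_i$. Let $P\le S_m$ be the group induced on the indices, and $h:=h(m,K)$. Then $\Phi(G)=\Phi(P)\le C\epsilon h$ by Lemma~\ref{perm}. So we are done whenever $\log|\Omega/G|\ge\gamma h$ with $\gamma>0$ depending only on $k$. If $K>m$, there are at least $\binom{m+K-1}{m}\ge2^h$ orbits. Hence let $K\le m$, so that $h=\sqrt{mK}\ge K$.

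We use only $K$ colors and label them $0,\dots,K-1$. Let $D$ be large in terms of $k$. Let $t\ge4$ be minimal such that $P$ has no alternating composition factor of degree greater than $t$.

\textbf{Case 1:} $t\le Dh$.\\
Babai--Pyber~\cite[Theorem~1]{BP} proved that a permutation group of degree $d$ without alternating composition factors of degree greater than $t'\ge4$ has at least $2^{cd/t'}$ orbits on subsets. The orbits of $P$ on $\{0,\dots,K-1\}^m$ correspond to the orbits of $S_{K-1}\wr P$ on the subsets of $(K-1)m$ points. Thus $\log|\Omega/G|\ge ch/D$.

\textbf{Case 2:} $t>Dh$.\\
By Lemma~\ref{perm}(ii), $\Phi(G)\le1.01\epsilon\sqrt t$, and the indices form $u$ rows of $t$ cells of size $b$. The sum of the colors on a cell is called its \emph{type}. There are $E:=b(K-1)+1\ge2$ types, and
\[bK/2\le E,\qquad uE\le ubK=mK/t<t/D^2.\]
For a cell $\zeta$ let $\Delta_\zeta:=\bigcup_{i\in\zeta}\Delta_i$. We claim that any three cells of a row are permuted cyclically by an element of order $3$ which acts trivially on all other sets $\Delta_\zeta$.

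Put $k':=\max(k,b+1)\le t/2$. The group induced on $\Delta_\zeta$ by the stabilizer of $\zeta$ has no section $A_{k'}$. For a set $J$ of $k'$ cells in a row, choose $H_J\le G$ minimal subject to inducing exactly $\Alt(J)$ on the set of all cells. Every non-trivial quotient of $H_J$ maps onto $A_{k'}$. So $H_J$ acts trivially on $\Delta_\zeta$ for $\zeta\notin J$. Now we use Bochert's commutator trick. Let $J\cap J'=\{\zeta\}$, and choose $g\in H_J$ and $g'\in H_{J'}$ moving $\zeta$. On the support of $g'$, the element $g$ agrees with the involution $\rho$ which interchanges $\Delta_\zeta$ and $\Delta_\zeta^g$ by means of $g$. Hence $[g',g]=\rho^{g'}\rho$ has the required form. The claim follows by conjugation.

Let $J=\{\zeta_0,\dots,\zeta_{2a}\}$ be a set of cells in a row, and take such elements for the triples $\{\zeta_0,\zeta_{2i-1},\zeta_{2i}\}$. They generate a group which induces $\Alt(J)$. Any choice of coordinates on $\zeta_0$ can be transported by these elements to coordinates on all cells of $J$, and the result is fixed by this group.

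Partition the $j$-th row into sets $T_{j,e}$ for $0\le e<E$, where $|T_{j,0}|=\lfloor t/E\rfloor-j$ and the other sets have size at least $\lfloor t/E\rfloor$. Choose $J_{j,e}\subseteq T_{j,e}$ of odd size by omitting at most one cell. Then $|J_{j,e}|\ge0.9t/E$. By the previous paragraph there is $x\in\Omega$ of type $e$ on all cells of $T_{j,e}$ such that the group $U$ induced by $G_x$ on the cells contains every $\Alt(J_{j,e})$.

The rows contain distinct numbers of cells of type $0$, so $U$ stabilizes each $T_{j,e}$. The $uE$ normal subgroups $U\cap\Alt(T_{j,e})$ equal $\Alt(J_{j,e})$ or $\Alt(T_{j,e})$. Since $t/E>D^2$, we obtain $\Phi(G_x)\ge0.9\epsilon u\sqrt{Et}$. On the other hand, $\Phi(G)\le0.72\epsilon u\sqrt{Et}$. Therefore
\[\Phi(G_x)-\Phi(G)\ge0.18\epsilon\sqrt{ubKt/2}\ge\epsilon h/10.\qedhere\]
\end{proof}

Increasing $\tau$ increases $\Phi$. So for a homogeneous action as in Lemma~\ref{coloring} and arbitrary $\tau\ge0$ we still have
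\begin{equation}\label{weak}
\sum_{x\in\Omega/G}\exp\Phi(G_x)\ge\exp\bigl(\epsilon h(m,K)/10\bigr).
\end{equation}
We call the parameters \emph{admissible} if $k$ is large, $0<\epsilon\le\epsilon_0(k)$, $0\le\tau\le\kappa_p-2\epsilon$, and $n_0$ is sufficiently large in terms of $k$ and $\epsilon$. The constant $c_p$ comes from the fact that $\tau$ may be arbitrarily close to $\kappa_p$ in the next lemma.

\begin{Lem}\label{keep}
For admissible parameters the following holds.
\begin{enumerate}[(i)]
\item Every affine action satisfies $W(G,\Omega)\ge1$.
\item Every product action with solvable local groups satisfies $W(G,\Omega)\ge1$.
\item Suppose that the action in (ii) is homogeneous with $m$ indices and $K\ge\nu_p(n)$ colors, where $n>k$. Then $\log W(G,\Omega)\ge w(n,m)$.
\end{enumerate}
\end{Lem}
\begin{proof}
We prove the three claims in this order by induction on $|G|$, and for fixed $|G|$ by induction on $|\Omega|$. We may assume that $G$ is faithful, on $\Omega$ in (i) and on $\bigcup\Delta_i$ otherwise. By Lemma~\ref{perm} there is an absolute constant $C_1$ with $\Phi(P)\le C_1\sqrt m$ for all transitive $P\le S_m$.

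(i) By \eqref{fiber} we may assume that the action is irreducible. If $G$ has a fixed point, the claim is clear. If $G$ contains a non-trivial translation, then $G=V\rtimes G_x$ and $\Phi(G_x)=\Phi(G)$. So let the action be essential with socle $X\cong S^m$. We have
\begin{equation}\label{modX}
W(G,\Omega)\ge\exp\bigl(\Phi(G/X)-\Phi(G)\bigr)W(G/X,\Omega/X).
\end{equation}
By (ii) and (iii) for $G/X$, we may assume that $S\cong A_n$ with $n>k$ and that Lemma~\ref{colors}(iii) applies.

Fix one of the two colors described there, and consider the points $x$ with all coordinates of that color. They satisfy $\Phi(G_x)\ge\Phi(G_xX/X)+w(n-3,m)$. Applying (ii) to $G/X$ for each of the two colors gives
\[W(G,\Omega)\ge2\exp\bigl(w(n-3,m)-w(n,m)\bigr).\]
The difference $w(n,m)-w(n-3,m)$ is at most $4\sqrt{m/n}$, and at most $1/\sqrt n$ if $n\le n_0$. So we may assume that $n>n_0$ and $m>n/100$. With $\beta:=\tau(\sqrt n-\sqrt{n_0})$ and $C_2:=C_1+1$ we then have $\Phi(G)\le(\beta+C_2)\sqrt m$.

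If $\beta\ge10C_2$, choose $x$ with $\lfloor m/2\rfloor$ coordinates of the first color and the others of the second color. Then $\Phi(G_x)\ge1.4(\beta-1)\sqrt m\ge\Phi(G)$. If $\beta<10C_2$, then \eqref{weak} for $G/X$ yields
\[\log W(G,\Omega)\ge\epsilon\sqrt{mn}/100-11C_2\sqrt m\ge0.\]

(ii) By \eqref{fiber} we may assume that the action is homogeneous. After passing to an invariant subset, there is only one color. A block system of the local group gives a quotient of $\Omega$, and both the quotient and its fibers are product actions with solvable local groups. By \eqref{fiber} we may therefore assume that the local groups are primitive. Then they are affine, so the action on $\Omega$ is affine and (i) applies.

(iii) Applying (ii) to each color gives $W(G,\Omega)\ge K$. This suffices for $n\le n_0$ by \eqref{part}. Let $n>n_0$. We have $\Phi(G)\le C_1\sqrt m$ and $w(n,m)\le(\kappa_p-\epsilon)\sqrt{nm}$. If $m\le n^2$, then \eqref{part} gives
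\[\log|\Omega/G|\ge m\log(K/m)\ge m\bigl((\kappa_p-\epsilon)\sqrt n+C_1\bigr),\]
as required. If $m>n^2$, then $h(m,K)\ge n\sqrt m$ and the claim follows from \eqref{weak}.
\end{proof}

\section{The index of the radical}\label{secmain}

Let $\X(G)$ be the set of minimal normal subgroups of $G/\Sol(G)$. Let $\psi(S,m)\ge0$ be a function which is subadditive in $m$, and put $\psi(G):=\sum_{S^m\in\X(G)}\psi(S,m)$. We prove several inequalities of the form
\begin{equation}\label{goal}
\log l(G,\alpha)\ge\Phi(G)+\psi(G).
\end{equation}
The right hand side depends only on $G/\Sol(G)$.

\begin{Lem}\label{reduce}
Let $\sigma$ be a set of primes. Suppose that every essential action with characteristic in $\sigma$ and socle $S^m$ satisfies $\log W\ge\psi(S,m)$. If $(G,\alpha)$ violates \eqref{goal} with $|G|$ minimal, then $\Sol(G)$ is a $(\sigma\cup\{p\})'$-group.
\end{Lem}
\begin{proof}
By Lemma~\ref{dade}, it suffices to exclude a minimal normal $s$-subgroup $N$ with $s\in\sigma\cup\{p\}$. Let $\Omega:=\IBr(N,\alpha)$. By (F1) and minimality,
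\[l(G,\alpha)\ge\sum_{x\in\Omega/G}\exp\bigl(\Phi(G_x)+\psi(G_x)\bigr).\]
Thus $G$ has no fixed point on $\Omega$. In particular, $s\ne p$ and the form $[\hat x,\hat y]$ on $N$ is degenerate. Its radical is normal in $G$, so the form is trivial. Hence $\Omega$ is an affine space over the irreducible module $\operatorname{Hom}(N,\KK^\times)$.

Let $B$ be the kernel of the action, and denote images in $G/\Sol(G)$ by bars. If a member of $\X(G)$ lies in $\overline{G_x}$, then it contributes at least as much to $\psi(G_x)$ as to $\psi(G)$.

Suppose that $G/B$ contains a non-trivial translation. Then it contains the full translation group $A/B$, and $G=AG_x$. By \eqref{quot}, $\Phi(G_x)\ge\Phi(G)$. Let $X\in\X(G)$. If $X\le\bar A$, then $X=X'\le\bar B$. Otherwise $\overline{G_x}\cap(X\times\bar A)$ projects onto $X$, and its derived subgroup lies in $X\times\bar B$. In both cases $X\le\overline{G_x}$. So $\psi(G_x)\ge\psi(G)$, a contradiction.

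Therefore the action of $G/B$ is essential, say with socle $S^m$. All members of $\X(G)$ lie in $\bar B$, except for at most one, which is isomorphic to $S^m$. Hence $\psi(G_x)\ge\psi(G)-\psi(S,m)$ for all $x$. Now the hypothesis and \eqref{quot} give \eqref{goal}, a contradiction.
\end{proof}

\begin{Prop}\label{alt}\hfill
\begin{enumerate}[(i)]
\item For admissible parameters, $\log l(G,\alpha)\ge\Phi(G)$.
\item For every large $k$ there is $\gamma(k)>0$ with $\log l(G,\alpha)\ge\gamma(k)\sum\sqrt m$. The sum runs over those $S^m\in\X(G)$ for which $S$ is not $\PSL(3,2)$, not $A_n$ with $n>k$, and not $A_6$ if $p=5$.
\end{enumerate}
\end{Prop}
\begin{proof}
In (i) let $\psi=0$. In (ii) take admissible parameters with $\tau=0$, and let $\psi(S,m):=\epsilon\sqrt m/10$ for the groups in question and $\psi(S,m):=0$ otherwise. By \eqref{modX} and Lemmas~\ref{colors}(i), \ref{coloring} and \ref{keep}(i), we can apply Lemma~\ref{reduce} to the set of all primes. So a minimal counterexample to \eqref{goal} has $\Sol(G)=1$.

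Let $N=S_1\times\dots\times S_m\cong S^m$ be a minimal normal subgroup. Since $S_i$ is perfect, $\KK_\alpha S_i$ commutes with $\hat g$ for all $g\in\C_G(S_i)$. Hence $G/N$ has a homogeneous product action with solvable local groups on $\Omega:=\IBr(N,\alpha)=\prod\IBr(S_i,\alpha)$. Lemmas~\ref{stable}(ii), \ref{coloring} and \ref{keep} give
\[\log W(G/N,\Omega)\ge\Phi(G)-\Phi(G/N)+\psi(S,m).\]
Each stabilizer $G_\theta$ contains $\C_G(N)$, so $\psi(G_\theta/N)\ge\psi(G)-\psi(S,m)$. Now (F1) and minimality yield \eqref{goal}.
\end{proof}

A group of Lie type can have an essential action with very few colors in its own characteristic. The next two propositions avoid these actions by using elements of other orders.

\begin{Prop}\label{sylow}
Let $s\ne p$ be a prime. Let $S$ be a simple group of Lie type of large order in characteristic $q\ne s$, or let $S=\PSL(3,2)$ and $s\in\{3,7\}$. Suppose that $K:=K_s(S)\ge2$ and that the Sylow $s$-normalizer of $S$ has no section $A_k$. Then, for some $\gamma(k)>0$ depending only on $k$,
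\[\log l(G,\alpha)\ge\gamma(k)\sum h(m,K),\]
where the sum runs over the members of $\X(G)$ which are powers $S^m$ of this group $S$.
\end{Prop}
\begin{proof}
We may assume that $k$ is large. Take admissible parameters with $\tau=0$. Let $\psi(S,m):=\epsilon h(m,K)/10$, and let $\psi$ vanish on all other simple groups. By \eqref{modX} and Lemmas~\ref{colors}, \ref{coloring} and \ref{keep}(i), Lemma~\ref{reduce} applies with $\sigma=\{s\}$. So it suffices to prove \eqref{goal} when $F:=\Sol(G)$ is an $\{s,p\}'$-group.

Let $M/F=\prod_iS_i$ be the product of the members of $\X(G)$ in question, where $S_i\cong S$. Let $U$ be a Sylow $s$-subgroup of $M$ and $N:=\N_G(U)$. Then $G=MN$, and $N\cap M$ has no section $A_k$. Thus $\Phi(N)=\Phi(G)$. Let $\Theta$ be the set of $U$-fixed members of $\IBr(F,\alpha)$. By Sylow's theorem, distinct $N$-orbits on $\Theta$ lie in distinct $G$-orbits. By the Glauberman correspondence, $\Theta\cong\IBr(\C_F(U),\alpha)$ as $N$-sets.

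We claim that $W(N,\IBr(A,\alpha))\ge1$ for every solvable normal subgroup $A$ of any group $N$. Let $A_0\le A$ be minimal normal in $N$. The $N$-orbits on $\IBr(A,\alpha)$ correspond to pairs consisting of an orbit representative $\mu\in\IBr(A_0,\alpha)$ and an $N_\mu$-orbit representative $\xi\in\IBr(A_\mu/A_0,\alpha_\mu)$. The corresponding stabilizer is $A(N_\mu)_\xi$. So the claim follows from Lemma~\ref{keep}(i) and induction on $|A|$. Hence $W(N,\Theta)\ge1$, and by (F1) it remains to show for $\theta\in\Theta$ that
\begin{equation}\label{local}
\log l(G_\theta/F,\alpha_\theta)\ge\Phi(N_\theta)+\psi(G).
\end{equation}

Put $E:=G_\theta/F$. Let $H_i\le S_i$ be the normal closure of $S_i\cap UF/F$ in $M_\theta/F$. Then $H:=\prod H_i=\mathrm O^{s'}(M_\theta/F)$ is normal in $E$. The Frattini argument gives $E=H(N_\theta F/F)$, and therefore $\Phi(E/H)=\Phi(N_\theta)$.

By (F3), the $s$-part of $\alpha_\theta$ extends to $G/F$. Since $H_i$ is generated by $s$-elements and $S_i$ is perfect, $\KK_{\alpha_\theta}H_i$ commutes with $\hat g$ for all $g\in\C_E(S_i)$. So $E/H$ has a product action on $\IBr(H,\alpha_\theta)=\prod\IBr(H_i,\alpha_\theta)$. Its local groups are sections of the normalizer in $\Aut(S)$ of a Sylow $s$-subgroup of $S$. In particular, they have no section $A_k$.

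Every class of stable $s$-elements of $S_i$ meets $H_i$, and these elements are $\alpha_\theta$-regular in $E$ by Lemma~\ref{stable}(i). By (F2), each local group has at least $K$ orbits. Lemma~\ref{coloring} gives $\log W(E/H,\IBr(H,\alpha_\theta))\ge\psi(G)$. Now \eqref{local} follows from (F1) and Proposition~\ref{alt}(i).
\end{proof}

\begin{Prop}\label{classes}
Let $\sigma$ be a set of primes with $p\notin\sigma$. Then
\[l(G,\alpha)\ge\prod\binom{m+K_\sigma(S)-1}{m},\]
where the product runs over those $S^m\in\X(G)$ for which $S$ is of Lie type, has large order and has characteristic outside $\sigma$.
\end{Prop}
\begin{proof}
Let $\epsilon=\tau=0$, so that $W$ counts orbits. Let $\psi$ be the logarithm of the binomial coefficient for the groups in question, and $0$ otherwise. By Lemmas~\ref{colors}(ii) and \ref{reduce}, we may assume that $\Sol(G)$ is a $(\sigma\cup\{p\})'$-group. Choose a stable $\sigma$-element in each relevant simple factor, and lift their product to a $\sigma$-element of $G$. This element is $\alpha$-regular by (F3) and Lemma~\ref{stable}(i). Its class determines, for each $S^m$, the multiset of the chosen $\Aut(S)$-classes. Now apply (F2).
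\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We replace $G$ by $G/Z$, so that $l=l(G,\alpha)$. Put $L:=\log l$ and $\Lambda:=\log\log(l+2)$.

\textbf{Step 1:} Reduction for $p=5$.\\
Let $\tilde R\unlhd\tilde G$ be the central $5'$-extensions associated with $\alpha$. The only non-abelian simple groups involved in $\tilde R$ are $A_5$ and $A_6$. They satisfy the inductive blockwise Alperin weight condition by \cite{Malle}. By Martínez--Rizo--Rossi~\cite[Theorem~C]{MRR}, there is a $\tilde G$-equivariant bijection between $\IBr(\tilde R)$ and the classes of weights of $\tilde R$ such that corresponding modular character triples are centrally isomorphic.

Let $D$ be a Sylow $5$-subgroup of $R$. Every irreducible Brauer character of the Sylow $5$-normalizer of $\tilde R$ defines a weight. Since $G=R\N_G(D)$, it follows that $l(\N_G(D),\alpha)\le l$. Moreover, $\N_R(D)$ is solvable and $\N_G(D)/\N_R(D)\cong G/R$. So we may assume for all $p$ that $R=\Sol(G)$, and for $p=5$ that $\X(G)$ contains no power of $A_6$.

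\textbf{Step 2:} The number of simple factors.\\
Proposition~\ref{alt}(i), with fixed parameters and $\tau=1$, bounds the sum of the numbers $\sqrt m$ for the large alternating groups. Propositions~\ref{alt}(ii) and \ref{sylow} do the same for the other simple groups. Hence
\begin{equation}\label{count}
\sum_{S^m\in\X(G)}\sqrt m\le CL,\qquad\sum_{S^m\in\X(G)}m\le CL^2.
\end{equation}
In particular, $l=1$ implies $G=R$. Let $l\ge2$ from now on.

The group $G/R$ permutes the simple factors of its socle, and the kernel embeds in $\prod\Aut(S)^m$. Recall that $|\Aut(S)|\le|S|^2$. For every $n_1\ge7$, Lemma~\ref{perm}(iii) and \eqref{count} give
\begin{equation}\label{split}
\log|G:R|\le\sum_{A_n^u,\ n>n_1}nu\log n+2\sum_{\substack{S^m\in\X(G)\\ S\text{ of Lie type}}}m\log|S|+O_{n_1}(L^2).
\end{equation}
The first sum runs over the factors of a chief series of $G$.

\textbf{Step 3:} Alternating groups.\\
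Take admissible parameters with $\tau=\kappa_p-2\epsilon$, and let $n_1:=n_0/\epsilon^2$. For $n>n_1$ we have $w(n,u)\ge(1-\epsilon)\tau\sqrt{nu}$. By Proposition~\ref{alt}(i),
\[\sum_{A_n^u,\ n>n_1}\sqrt{nu}\le L':=\frac{L}{(1-\epsilon)(\kappa_p-2\epsilon)}\le L.\]
So the first sum in \eqref{split} is at most $2L'^2\Lambda$. Since $c_p=2/\kappa_p^2$, this is at most $(c_p+\eta/2)L^2\Lambda$ when $\epsilon$ is small in terms of $\eta$.

\textbf{Step 4:} Groups of Lie type with small multiplicity.\\
Let $C_3$ be a large absolute constant. Consider those $S^m\in\X(G)$ of Lie type with $r\log Q\ge C_3\log(2m)$. For each of them take $T$ from Lemma~\ref{lie}(i). Since $\varphi(n)\ge\sqrt{n/2}$,
\[\log\binom{m+K_\sigma(S)-1}{m}\ge m\log\frac{K_\sigma(S)}{m}\ge m\Bigl(\tfrac12\log|T|_\sigma-\log(Cmr^2f)\Bigr).\]
Choose $\sigma$ at random, including each prime divisor of $|G|$ other than $p$ independently with probability $1/2$. The event $q\notin\sigma$ has probability at least $1/2$ and is independent of $|T|_\sigma$. The expected value of $\log|T|_\sigma$ is $\frac12\log|T|$. Taking expected values in Proposition~\ref{classes} gives
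\[L\ge\sum m\Bigl(\tfrac18\log|T|-\log(Cmr^2f)\Bigr)\ge c\sum mr\log Q\]
by the choice of $C_3$. In particular, $r\le CL$ for each of these groups. Their contribution to \eqref{split} is thus at most $C\sum mr^2\log Q\le CL^2$.

\textbf{Step 5:} The other groups of Lie type.\\
Now let $r\log Q<C_3\log(2m)$. Then $\log|S|\le Cr\Lambda$ by \eqref{count}. We claim that for every $\delta>0$ we have $r\sqrt m\le\delta L$, provided that $|S|$ is large in terms of $\delta$. Note that $m/r^3$ tends to infinity with $|S|$.

For $s\in\{3,5,7\}\setminus\{p,q\}$, the Sylow $s$-normalizer of $S$ has no section $A_7$. If $r$ is large, Lemma~\ref{lie}(ii) and Proposition~\ref{sylow} give $\sqrt{mr^3}\le CL$. This proves the claim for $r\ge r_1(\delta)$. If $r<r_1(\delta)$, then $S$ has no section $A_k$ for some $k$ depending only on $\delta$ (see \cite[Theorem~5.7A]{DM}). In this case the claim follows from Lemma~\ref{lie}(iii) and Proposition~\ref{sylow}.

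By \eqref{count}, the contribution of these groups to \eqref{split} is at most
\[C\Lambda\cdot\delta L\sum\sqrt m+O_\delta(L^2)\le C\delta L^2\Lambda+O_\delta(L^2).\]
Choosing $\delta$ with $C\delta\le\eta/2$ completes the proof of the inequality.

\textbf{Step 6:} Optimality.\\
For $p=2$ take $G=S_n$ and $Z=1$, so that $l=\nu_2(n)$. For odd $p$ let $G$ be a double cover of $S_n$ and let $\lambda$ be the faithful character of its center. By Schur's description of the split classes, $l$ counts the partitions of $n$ into odd parts prime to $p$, together with the odd cycle types with distinct parts prime to $p$. By Euler's bijection between distinct parts and odd parts, $\nu_p(n)\le l\le2\nu_p(n)$. In both cases $\log l\sim\kappa_p\sqrt n$, and
\[\log|G:R|=\log n!\sim c_p(\log l)^2\log\log l.\qedhere\]
\end{proof}

The same count for the ordinary spin characters of $S_n$ shows that $6/\pi^2$ is optimal for ordinary characters.

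\section{The prime 5}\label{secfive}

Let $p=5$ and $T:=6.A_6$, and let $z$ be the central involution of $T$. The centralizer of $\Z(T)$ in $\Aut(T)$ is $M_{10}$, and $M_{10}\setminus A_6$ contains an element $a$ of order $8$ (see \cite{Atlas}). Let $v\in T$ be a $2$-element inducing $a^2$. Its image in $\SL(2,9)$ has order $8$, so its trace $t$ satisfies $t^2=-1$. On $\SL(2,9)$, the element $a$ acts as the field automorphism followed by conjugation with a matrix. It therefore changes this trace into $t^3=-t$. Hence
\begin{equation}\label{sign}
v^a=zv.
\end{equation}
Exactly two irreducible Brauer characters $\chi,\chi'$ lie over a given faithful character of $\Z(T)$ (see \cite{ModAtlas}). The element $a^2$ has a cyclic centralizer in $A_6$, so it is regular for every cohomology class. Thus $\chi$ and $\chi'$ do not both vanish at $v$. By \eqref{sign}, $a$ interchanges them.

\begin{proof}[Proof of Theorem~\ref{five}]
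In $T\rtimes\langle a\rangle$, the element $y:=a^2v^{-1}$ centralizes $T$ and satisfies $[y,a]=z$. Let $\Gamma$ be the group of order $4^m$ generated by elements $\gamma_1,\dots,\gamma_{m-1},\omega$ of order $4$, where $\omega$ is central and $[\gamma_i,\gamma_j]=\omega$ for $i<j$. Form the central product of $\Gamma$ and $m$ copies $T_i\rtimes\langle a_i\rangle$, identifying the groups $\Z(T_i)$ with each other and $\omega^2$ with $z$. For $i<m$ put
\[b_i:=a_ia_m\gamma_i,\qquad z_i:=y_iy_m\gamma_i^2=b_i^2(v_iv_m)^{-1}.\]
Define
\[G:=\langle T_1,\dots,T_m,b_1,\dots,b_{m-1},\omega\rangle,\qquad Z:=\langle\Z(T_1),\omega,z_1,\dots,z_{m-1}\rangle.\]
The element $z_i$ centralizes all $T_j$. In $[z_i,b_j]$ one factor $z$ comes from $[y_m,a_m]$. A second one comes from $[y_i,a_i]$ if $i=j$, and from $[\gamma_i^2,\gamma_j]$ if $i\ne j$. So $Z$ is central in $G$.

Let $E:=T_1\cdots T_mZ$. Then $E/Z\cong A_6^m$ and $G/E\cong C_2^{m-1}$. The group $G/Z$ consists of those elements of $M_{10}^m$ which have an even number of components outside $A_6$. In particular, $\Sol(G/Z)=1$. Let $\lambda\in\IBr(Z)$ be faithful on $\Z(T_1)$. Then $\IBr(E|\lambda)=\{\chi,\chi'\}^m$, and $G/E$ has exactly two orbits on this set, both regular. By the Clifford correspondence, $|\IBr(G|\lambda)|=2$.
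\end{proof}

In this example $b_1^2=v_1v_mz_1$, although $b_1$ does not fix $v_1$. The proof of \cite[Theorem~1]{Sambale}, in the arXiv version cited below, infers from an equation of this form that the first factor is fixed. The statement of that theorem is not affected, as we now show.

\begin{Prop}[{\cite[Theorem~1]{Sambale}}]
If $l(G,\alpha)=1$, then $G$ is solvable.
\end{Prop}
\begin{proof}
Let $G$ be a minimal counterexample. By Theorem~\ref{main}, $p=5$ and all non-abelian composition factors of $G$ are isomorphic to $A_6$. Let $N$ be a minimal normal subgroup. By (F1), $G$ is transitive on $\IBr(N,\alpha)$ and the groups $G_\theta/N$ are solvable. If $N$ were abelian, the action would be essential modulo its kernel, contrary to Lemma~\ref{colors}(i). So $N\cong A_6^m$. By Lemma~\ref{stable}(ii), the groups $T_i$ in the proof of that lemma can be identified with $T$, compatibly with their common center. Conjugation defines $\rho:G\to M_{10}\wr S_m$.

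Let $H:=\rho^{-1}(S_m)$. The stabilizer of $\theta:=\chi^{\otimes m}$ is $N\rtimes H$. The group $H$ acts on $\theta$ by permuting tensor factors, so $\alpha_\theta$ is the restriction of $\alpha$ to $H$. Thus $\KK_\alpha H$ has a unique simple module, say of dimension $d$. Its Cartan invariant is a power of $5$, whence $d^2=|H|_{5'}$. Let $U$ be a Sylow $2$-subgroup of $H$. Inducing to $H$ shows that every simple $\KK_\alpha U$-module has dimension at least $\sqrt{|U|}$. So $\KK_\alpha U$ is a full matrix algebra.

Let $G^*:=\rho^{-1}(\langle a\rangle\wr S_m)$. Then $G=NG^*$ and $N\cap G^*=\langle a^2\rangle^m$. Since $|G:NH|=2^m$, we get $|G^*:H|=8^m$. A Sylow $2$-subgroup $P\ge U$ of $G^*$ therefore satisfies $\rho(P)S_m=\langle a\rangle\wr S_m$ and $P\cap H=U$.

Let $Y$ be the non-empty set of all $g\in P$ with $\rho(g)=a_i\pi$ for some $i$ and some $\pi\in S_m$. The span of $\{\hat g:g\in Y\}$ is a bimodule over the matrix algebra $\KK_\alpha U$. Hence it contains a non-zero element commuting with $\KK_\alpha U$. Let $g$ lie in the support of this element, with $\rho(g)=a_i\pi$. Then $[\hat g,\hat u]=1$ for all $u\in\C_U(g)$.

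Let $J$ be the cycle of $\pi$ through $i$, and $x:=\prod_{j\in J}a_j^2\in N\cap P$. Then $g$ centralizes $x$, and $\rho(g)^{2|J|}=x\pi^{2|J|}$. So $x^{-1}g^{2|J|}\in\C_U(g)$, and consequently $[\hat g,\hat x]=1$. But $\hat x$ is a scalar multiple of $\prod_{j\in J}v_j$, and \eqref{sign} gives $[\hat g,\hat x]=-1$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} M. Aschbacher and R. Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra 90 (1984), 446--460.
\bibitem{BP} L. Babai and L. Pyber, \emph{Permutation groups without exponentially many orbits on the power set}, J. Combin. Theory Ser. A 66 (1994), 160--168.
\bibitem{BMT} B. Baumeister, A. Maróti and H. P. Tong-Viet, \emph{Finite groups have more conjugacy classes}, Forum Math. 29 (2017), 259--275.
\bibitem{Byott} N. P. Byott, \emph{On insoluble transitive subgroups in the holomorph of a finite soluble group}, J. Algebra 638 (2024), 1--31.
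\bibitem{Cameron} P. J. Cameron, \emph{Finite permutation groups and finite simple groups}, Bull. London Math. Soc. 13 (1981), 1--22.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{Dade} E. C. Dade, \emph{A correspondence of characters}, Proc. Sympos. Pure Math. 37 (1980), 401--403.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
\bibitem{Erdos} P. Erdős, \emph{On an elementary proof of some asymptotic formulas in the theory of partitions}, Ann. of Math. 43 (1942), 437--450.
\bibitem{Guralnick} R. M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra 81 (1983), 304--311.
\bibitem{Higgs} R. J. Higgs, \emph{Groups with two projective characters}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 5--14.
\bibitem{HI} R. B. Howlett and I. M. Isaacs, \emph{On groups of central type}, Math. Z. 179 (1982), 555--569.
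\bibitem{James} G. D. James, \emph{On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. 94 (1983), 417--424.
\bibitem{ModAtlas} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.
\bibitem{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.
\bibitem{Malle} G. Malle, \emph{On the inductive Alperin--McKay and Alperin weight conjecture for groups with abelian Sylow subgroups}, J. Algebra 397 (2014), 190--208.
\bibitem{MRR} J. M. Martínez, N. Rizo and D. Rossi, \emph{The Alperin Weight Conjecture and the Glauberman correspondence via character triples}, arXiv:2311.05536.
\bibitem{MN} A. Moretó and H. N. Nguyen, \emph{Variations of Landau's theorem for $p$-regular and $p$-singular conjugacy classes}, Israel J. Math. 212 (2016), 961--987.
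\bibitem{Navarro} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.
\bibitem{NST} G. Navarro, B. Späth and P. H. Tiep, \emph{On fully ramified Brauer characters}, Adv. Math. 257 (2014), 248--265.
\bibitem{PS} C. E. Praeger and J. Saxl, \emph{On the orders of primitive permutation groups}, Bull. London Math. Soc. 12 (1980), 303--307.
\bibitem{Pyber} L. Pyber, \emph{Finite groups have many conjugacy classes}, J. London Math. Soc. (2) 46 (1992), 239--249.
\bibitem{Sambale} B. Sambale, \emph{Groups of $p$-central type}, arXiv:2305.19955 (2023).
\bibitem{Turull} A. Turull, \emph{Above the Glauberman correspondence}, Adv. Math. 217 (2008), 2170--2205.
\end{thebibliography}

\end{document}
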